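\documentclass[10pt,oneside,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Gevrey regularity for coupled plates]{A short proof of Gevrey regularity for two coupled Euler--Bernoulli plates with a localized singular structural damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ammari, Hassine and Tebou proved that two clamped plates of different rigidities, coupled through a localized structural damping, generate a semigroup of Gevrey class $s$ for all $s>5/2$. We give a short proof, based on the positivity of a quadratic form in two variables, a frequency-dependent weight and one multiplier identity. It needs no structural inequality on the damping coefficient, and it improves the decay of the resolvent from $|\lambda|^{-2/5}$ to the optimal rate $|\lambda|^{-1/2}$, which gives every class $s>2$. A different weight yields exponential stability for bounded coefficients.
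\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statements of main results}

The regularity theory of damped elastic systems $\ddot x+Ax+B\dot x=0$ goes back to G.~Chen and Russell \cite{CR}. When $B$ is comparable to $A^\alpha$, S.~Chen and Triggiani \cite{CT1,CT2} showed that the semigroup is
\begin{itemize}
\item analytic if $1/2\le\alpha\le1$;
\item of Gevrey class $s$ for all $s>1/(2\alpha)$ if $0<\alpha<1/2$.
\end{itemize}
Acting on several equations through one mechanism is the subject of simultaneous control, which originates with Russell \cite{Ru} and Lions \cite{Li}. For two elastic systems damped through $A^\alpha$ applied to the sum of their velocities, regularity was studied by Ammari, Shel and Tebou \cite{AST}. Kuang, Liu and Tebou \cite{KLT} then found the optimal classes, including analyticity in the structural case $\alpha=1/2$.

Less is known when the structural damping is localized. Caggio and Dell'Oro \cite{CD} obtained the classes $s>24$ for a beam with a discontinuous coefficient. For one plate with a smooth coefficient, Lasiecka and Tebou reached $s>5/2$ (we rely on the account in \cite[Section 1]{AHT}). Ammari, Hassine and Tebou \cite{AHT} extended this to the coupled system that we now describe.

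Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain with smooth boundary $\Gamma$ and outer normal $\nu$. Let $d_1\ne d_2$ be positive constants, and let $a\in L^\infty(\Omega)$ be nonnegative, and positive on a nonempty open set $\omega\subset\Omega$. The system is, for $k=1,2$,
\begin{equation}\label{sys}
\begin{cases}
\partial_t^2u_k+d_k\Delta^2u_k-\dv\big(a\nabla(\partial_tu_1+\partial_tu_2)\big)=0&\text{in }\Omega\times(0,\infty),\\
u_k=\partial_\nu u_k=0&\text{on }\Gamma\times(0,\infty),\\
u_k(\cdot,0)=u_k^0,\quad \partial_tu_k(\cdot,0)=u_k^1&\text{in }\Omega.
\end{cases}
\end{equation}
We address two questions:
\begin{itemize}
\item Is there a short route to the regularity theorem of \cite{AHT}?
\item How fast does the resolvent really decay along the imaginary axis?
\end{itemize}

Write $V=H_0^2(\Omega)$, and $|\cdot|_2$, $|\cdot|_\infty$ for the norms of $L^2(\Omega)$, $L^\infty(\Omega)$. The energy space $\cH=V^2\times L^2(\Omega)^2$ carries the norm
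\[
\|(u,v)\|_\cH^2=\sum_{k=1}^2\big(d_k|\Delta u_k|_2^2+|v_k|_2^2\big),\qquad u=(u_1,u_2),\quad v=(v_1,v_2).
\]
With $Z=(u,\partial_tu)$, the energy is $\frac12\|Z\|_\cH^2$, and \eqref{sys} reads $Z'=\cA Z$, where
\[
\cA(u,v)=\Big(v,\ \big(-d_k\Delta^2u_k+\dv(a\nabla(v_1+v_2))\big)_{k=1,2}\Big)
\]
on $D(\cA)=\{Z\in V^2\times V^2:\cA Z\in\cH\}$.

The geometric condition of \cite{AHT} comes from K.~Liu \cite{Liu}. We denote by $\cN_\delta(\Sigma)$ the open $\delta$-neighborhood of a set $\Sigma$ in $\R^n$.

\medskip\noindent
{\bf (GC).} There are pairwise disjoint open sets $\Omega_1,\dots,\Omega_J\subset\Omega$, with piecewise smooth boundaries and outer normals $\nu^j$, points $x_0^j\in\R^n$, and $\delta>0$, such that $\Omega\cap\cN_\delta(\Sigma)\subset\omega$, where
\[
\Sigma=\bigcup_j\Gamma_j\cup\Big(\Omega\setminus\bigcup_j\Omega_j\Big),\qquad
\Gamma_j=\{x\in\partial\Omega_j:(x-x_0^j)\cdot\nu^j(x)>0\}.
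\]

As in \cite{AHT}, we fix $\delta_1\in(0,\delta)$ and put $\omega_1=\Omega\cap\cN_{\delta_1}(\Sigma)$. The main result is the following.

\begin{thm}\label{reg}
Assume {\bf (GC)}. Let $a\in C^2(\bar\Omega)$, with $a\ge a_0$ on $\omega_1$ for some constant $a_0>0$. Then there is $C_0>0$ such that
\begin{equation}\label{res}
|\lambda|^{1/2}\,\|(i\lambda-\cA)^{-1}\|_{\mathcal L(\cH)}\le C_0\qquad\text{for all }\lambda\in\R.
\end{equation}
Consequently, for $t>0$, the semigroup $e^{t\cA}$ is infinitely differentiable and of Gevrey class $s$ for every $s>2$.
\end{thm}

\begin{rem}
This contains \cite[Theorem 1.1]{AHT}, which gives the exponent $2/5$ and the classes $s>5/2$ under the further hypotheses that $a$ vanishes outside $\omega$ and that
\begin{equation}\label{struct}
|\nabla a|^4\le Ca^3,\qquad |D^2a|^2\le Ca .
\end{equation}
The lower bound on $a$ is the same as there: $\omega_1$ is the set defined immediately before that theorem and used in Step 3 of its proof. It cannot be replaced by an arbitrary open subset of $\omega$ (Remark \ref{gallery}). The exponent $1/2$ is optimal whenever $a$ vanishes on a ball (Remark \ref{sharp}).
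\end{rem}

With a few more lines, the argument also recovers \cite[Theorem 1.2]{AHT}.

\begin{thm}\label{expstab}
Assume {\bf (GC)}. Let $a\in L^\infty(\Omega)$, with $a\ge a_0>0$ almost everywhere in $\omega$. Then there are $C_0,\gamma>0$ such that $\|e^{t\cA}\|_{\mathcal L(\cH)}\le C_0e^{-\gamma t}$ for all $t\ge0$.
\end{thm}

Section \ref{wp} collects the basic properties of $\cA$. Theorems \ref{reg} and \ref{expstab} are proved in Sections \ref{preg} and \ref{pexp}.

\section{Well-posedness and strong stability}\label{wp}

This section is standard (compare \cite[Section 2]{AHT}) and is included for completeness. We use elliptic regularity \cite[Chapter 2]{LM} in the form
\begin{equation}\label{ell}
\Delta^2:H^3(\Omega)\cap V\longrightarrow H^{-1}(\Omega)\quad\text{is an isomorphism.}
\end{equation}

\begin{thm}\label{basic}
The operator $\cA$ generates a contraction semigroup on $\cH$, and $i\R\subset\rho(\cA)$. In particular, by \cite{AB}, the semigroup is strongly stable.
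\end{thm}

\begin{proof}
For $Z=(u,v)\in D(\cA)$ we have $\re(\cA Z,Z)_\cH=-\int_\Omega a|\nabla(v_1+v_2)|^2\le0$. The equation $\cA Z=(f,g)$ prescribes $v=f\in V^2$ and then $\Delta^2u_k\in H^{-1}(\Omega)$. By \eqref{ell}, $\cA$ has a compact inverse. So the Lumer--Phillips theorem applies, and the spectrum consists of nonzero eigenvalues.

Suppose that $\cA Z=i\lambda Z$ with $\lambda\in\R\setminus\{0\}$. Then $v=i\lambda u$ and $a\nabla(u_1+u_2)=0$, so $d_k\Delta^2u_k=\lambda^2u_k$, and each $u_k$ is real analytic in $\Omega$. Since $\nabla(u_1+u_2)$ vanishes in $\omega$, it vanishes in $\Omega$, and therefore $u_2=-u_1$. Now $\lambda^2u_1/d_1=\Delta^2u_1=\lambda^2u_1/d_2$ forces $Z=0$.
\end{proof}

\section{Proof of Theorem \ref{reg}}\label{preg}

We use Taylor's criterion (\cite[Chapter 5]{Ta}; see also \cite[Lemma 5.1]{CD}): \emph{if $\cA$ generates a contraction semigroup, $i\R\subset\rho(\cA)$, and $\|(i\lambda-\cA)^{-1}\|=O(|\lambda|^{-\beta})$ as $|\lambda|\to\infty$ for some $\beta\in(0,1)$, then the semigroup is of Gevrey class $s$ for $t>0$, for every $s>1/\beta$.} So only \eqref{res} has to be proved. By Theorem \ref{basic} and complex conjugation, it suffices to treat large positive $\lambda$. From now on $\lambda\ge1$, and $K$ denotes constants independent of $\lambda$ and of the functions being estimated.

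For $\phi\in V$, set
\[
\|\phi\|_\lambda^2=|\Delta\phi|_2^2+\lambda^2|\phi|_2^2,\qquad
e(\phi)=|D^2\phi|^2+\lambda|\nabla\phi|^2+\lambda^2|\phi|^2 .
\]
For pairs of functions, these quantities are summed over the two components. Let $\langle\cdot,\cdot\rangle$ be the duality extending the inner product of $L^2(\Omega)$, and let $\|\cdot\|_*$ be the norm on $H^{-2}(\Omega)$ dual to $\|\cdot\|_\lambda$. Since $|D^2\phi|_2=|\Delta\phi|_2$ and $|\nabla\phi|_2^2\le|\phi|_2|\Delta\phi|_2$ on $V$, we have
\begin{equation}\label{norms}
\int_\Omega e(\phi)\le2\|\phi\|_\lambda^2,\qquad
\|g+\dv G\|_*\le\lambda^{-1}|g|_2+\lambda^{-1/2}|G|_2 .
\end{equation}
Finally, put
\[
L_k=d_k\Delta^2-\lambda^2,\qquad (Pu)_k=L_ku_k-i\lambda\dv\big(a\nabla(u_1+u_2)\big).
\]

\medskip\noindent
{\bf Methodology of the proof.} Step 1 is the usual passage from the resolvent to the operator $P$; see for instance \cite{AL}. Step 2 rests on the fact that no mode of $\Delta^2$ resonates with both $L_1$ and $L_2$, so that the sum of the components controls each of them. This is a modal form of the separation of characteristic sets familiar in simultaneous observation \cite{La}. Step 3 is the multiplier argument of \cite{Li,Liu,AHT}, written with a single vector field. In Step 4 we apply Step 2 with the weight $(a+\lambda^{-1/2})^{1/2}$; frequency-dependent thresholds for a damping coefficient appear earlier in \cite{BH,AL}.

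Steps 2 and 4 are where we depart from \cite{AHT}. They replace its splitting of the velocities and its separate estimates of the sum of the velocities, the cross term, the potential energy and the weighted Hessian. Steps 1--3 require no smoothness of $a$.

\medskip\noindent
{\bf STEP 1: Reduction to the operator $P$.}

\begin{lem}\label{red}
Let $0\le\beta\le1$. Suppose that, for large $\lambda$,
\begin{equation}\label{goal}
\|u\|_\lambda\le K\lambda^{-\beta}|g|_2\quad\text{whenever }u\in V^2\text{ and }Pu=g\in L^2(\Omega)^2.
\end{equation}
Then $\|(i\lambda-\cA)^{-1}\|_{\mathcal L(\cH)}\le K\lambda^{-\beta}$ for large $\lambda$.
\end{lem}

\begin{proof}
Let $(i\lambda-\cA)(u,v)=(f,g)=F$, and put $w=v/(i\lambda)$. Then
\[
u=w+\frac f{i\lambda},\qquad Pw=g+r,\qquad r_k=-\frac{d_k}{i\lambda}\Delta^2f_k,\qquad\|r\|_*\le K\lambda^{-1}\|F\|_\cH .
\]
We have $\re\langle(P+2\lambda^2)y,y\rangle\ge\min(1,d_1,d_2)\|y\|_\lambda^2$ on $V^2$. The Lax--Milgram lemma therefore gives $y\in V^2$ with $(P+2\lambda^2)y=r$ and $\|y\|_\lambda\le K\lambda^{-1}\|F\|_\cH$. Then $P(w-y)=g+2\lambda^2y$ has $L^2$ norm at most $K\|F\|_\cH$, and \eqref{goal} yields
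\[
\|(u,v)\|_\cH\le K\big(\|w-y\|_\lambda+\|y\|_\lambda+\lambda^{-1}\|F\|_\cH\big)\le K\lambda^{-\beta}\|F\|_\cH.\qedhere
\]
\end{proof}

Henceforth $u\in V^2$ solves $Pu=g\in L^2(\Omega)^2$, and we write $p=u_1+u_2$ and $E=\|u\|_\lambda$. Thus
\begin{equation}\label{eq}
L_ku_k=g_k+i\lambda\dv(a\nabla p),\qquad k=1,2,
\end{equation}
and $u_k\in H^3(\Omega)$ by \eqref{ell}. The imaginary part of $\langle Pu,u\rangle=\langle g,u\rangle$ gives the first inequality below. The second follows from the first by \eqref{eq} and \eqref{norms}:
\begin{equation}\label{diss}
\lambda^2\int_\Omega a|\nabla p|^2\le|g|_2E,\qquad
\|L_ku_k\|_*^2\le K\big(\lambda^{-2}|g|_2^2+\lambda^{-1}|g|_2E\big).
\end{equation}

\medskip\noindent
{\bf STEP 2: Estimating the localized energy.} We begin with an inequality that does not involve the damping.

\begin{lem}\label{sep}
For every $w=(w_1,w_2)\in V^2$,
\[
\|w\|_\lambda^2\le K\big(\|L_1w_1\|_*^2+\|L_2w_2\|_*^2+\lambda|\nabla(w_1+w_2)|_2^2\big).
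\]
\end{lem}

\begin{proof}
Let $(\phi_j)\subset V$ be an orthonormal basis of $L^2(\Omega)$ with $\Delta^2\phi_j=\mu_j^2\phi_j$ and $\mu_j>0$. For $\phi=\sum c_j\phi_j\in V$,
\begin{gather*}
\|\phi\|_\lambda^2=\sum_j(\mu_j^2+\lambda^2)|c_j|^2,\qquad
\|L_k\phi\|_*^2=\sum_j\frac{(d_k\mu_j^2-\lambda^2)^2}{\mu_j^2+\lambda^2}|c_j|^2,\\
\sum_j\mu_j|c_j|^2\le K|\nabla\phi|_2^2 .
\end{gather*}
The last line expresses the classical identity $[H_0^2(\Omega),L^2(\Omega)]_{1/2}=H_0^1(\Omega)$ \cite[Chapter 1, Theorem 11.6]{LM}. So we may argue one mode at a time. By homogeneity in $(\mu_j,\lambda)$, it suffices to show that
\[
|z_1|^2+|z_2|^2\le K\Big((d_1\sigma^2-\tau^2)^2|z_1|^2+(d_2\sigma^2-\tau^2)^2|z_2|^2+\sigma\tau|z_1+z_2|^2\Big)
\]
for $z\in\mathbb C^2$ and $\sigma,\tau\ge0$ with $\sigma^2+\tau^2=1$. As $d_1$ and $d_2$ are positive and distinct, at most one of the three coefficients on the right vanishes. Any two of $z_1$, $z_2$, $z_1+z_2$ determine $z$. Hence the form on the right is positive definite at each point of the quarter circle, and uniformly so by compactness.
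\end{proof}

We now localize this inequality with an arbitrary weight.

\begin{lem}\label{loc}
Let $b\in C^2(\bar\Omega)$ be real, and let $\eps=\lambda^{-1/2}|\nabla b|_\infty+\lambda^{-1}|D^2b|_\infty$. Then, with $K$ independent of $b$,
\begin{equation}\label{local}
\int_\Omega b^2e(u)\le K\Big(|b|_\infty^2\sum_k\|L_ku_k\|_*^2+\lambda|b\nabla p|_2^2+\eps^2E^2\Big).
\end{equation}
\end{lem}

\begin{proof}
Let $\phi,\psi\in V$. By the Leibniz rule and \eqref{norms},
\begin{equation}\label{leib}
|D^2(b\phi)-bD^2\phi|_2+\lambda^{1/2}|\nabla(b\phi)-b\nabla\phi|_2\le K\eps\|\phi\|_\lambda .
\end{equation}
So each of $\langle\Delta(b\phi),\Delta\psi\rangle$ and $\langle\Delta\phi,\Delta(b\psi)\rangle$ differs from $\langle b\Delta\phi,\Delta\psi\rangle$ by at most $K\eps\|\phi\|_\lambda\|\psi\|_\lambda$, and
\begin{equation}\label{comm}
|\langle L_k(b\phi),\psi\rangle-\langle L_k\phi,b\psi\rangle|\le K\eps\|\phi\|_\lambda\|\psi\|_\lambda .
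\end{equation}
Since $\|b\psi\|_\lambda\le(|b|_\infty+K\eps)\|\psi\|_\lambda$ and $\|L_k\phi\|_*\le K\|\phi\|_\lambda$, we deduce that
\[
\|L_k(bu_k)\|_*\le|b|_\infty\|L_ku_k\|_*+K\eps E .
\]
From \eqref{leib} and \eqref{norms} we also have
\[
\lambda^{1/2}|\nabla(bp)|_2\le\lambda^{1/2}|b\nabla p|_2+K\eps E,\qquad
\int_\Omega b^2e(u)\le K\big(\|bu\|_\lambda^2+\eps^2E^2\big).
\]
Now apply Lemma \ref{sep} to $w=bu$.
\end{proof}

\medskip\noindent
{\bf STEP 3: Geometric propagation.}

\begin{lem}\label{prop}
Under {\bf (GC)},
\begin{equation}\label{global}
E^2\le K\bigg(\lambda^{-1/2}|g|_2E+\Big(|g|_2E\int_\Omega a\,e(u)\Big)^{1/2}+\int_{\omega_1}e(u)\bigg).
\end{equation}
\end{lem}

\begin{proof}
We first construct a smooth real vector field $q$ on $\bar\Omega$ such that
\begin{equation}\label{field}
q\cdot\nu\le0\ \text{ on }\Gamma,\qquad Dq=I\ \text{ near each point of }\Omega\setminus\omega_1 .
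\end{equation}
Take $\chi\in C^\infty(\R^n;[0,1])$ equal to $0$ on $\cN_{\delta_1/3}(\Sigma)$ and to $1$ outside $\cN_{2\delta_1/3}(\Sigma)$. Put $q(x)=\chi(x)(x-x_0^j)$ on $\Omega_j$, and $q=0$ on the rest of $\Omega$. Then $q=0$ near $\bar\Sigma$. Any other point $x\in\bar\Omega$ has a neighborhood $U$, disjoint from $\Sigma$, such that $U\cap\Omega$ is connected. The set $U\cap\Omega$ then lies in a single $\Omega_j$, so $q$ is smooth there, up to the boundary. If moreover $x\in\Gamma$, then $x\in\partial\Omega_j\setminus\Gamma_j$ and $\nu^j(x)=\nu(x)$. This proves \eqref{field}.

Let $M\phi=2q\cdot\nabla\phi+(n-2)\phi$. For $\phi\in H^3(\Omega)\cap V$ we have $M\phi\in H^2(\Omega)\cap H_0^1(\Omega)$ and
\[
\Delta M\phi=M\Delta\phi+R\phi,\qquad R\phi=4\sum_{i,l}\partial_iq_l\,\partial_i\partial_l\phi+2\Delta q\cdot\nabla\phi .
\]
On $\Gamma$, the condition $\nabla\phi=0$ gives $D^2\phi=(\Delta\phi)\,\nu\otimes\nu$, so $\partial_\nu M\phi=2(q\cdot\nu)\Delta\phi$. By Green's formula,
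\[
\langle\Delta^2\phi,M\phi\rangle=\langle\Delta\phi,M\Delta\phi+R\phi\rangle-2\int_\Gamma(q\cdot\nu)|\Delta\phi|^2 .
\]
For $\psi\in H^1(\Omega)$, the divergence theorem gives
\[
\re\langle\psi,M\psi\rangle=\int_\Gamma(q\cdot\nu)|\psi|^2-\int_\Omega(\dv q-n+2)|\psi|^2 .
\]
Using this with $\psi=\phi$ and with $\psi=\Delta\phi$, we obtain
\begin{align*}
\re\langle L_k\phi,M\phi\rangle={}&\int_\Omega\Big[(\dv q-n+2)\big(\lambda^2|\phi|^2-d_k|\Delta\phi|^2\big)+d_k\re\big(\Delta\phi\,\overline{R\phi}\big)\Big]\\
&-d_k\int_\Gamma(q\cdot\nu)|\Delta\phi|^2 .
\end{align*}
By \eqref{field}, the second line is nonnegative. Outside $\omega_1$ we have $\dv q=n$ and $R\phi=4\Delta\phi$, so the bracket equals $2\lambda^2|\phi|^2+2d_k|\Delta\phi|^2$. In $\omega_1$ its modulus is at most $Ke(\phi)$. Taking $\phi=u_k$ and summing over $k$, we find
\[
E^2\le K\Big|\sum_k\langle L_ku_k,Mu_k\rangle\Big|+K\int_{\omega_1}e(u).
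\]
By \eqref{eq}, the sum on the right equals
\[
\sum_k\langle g_k,Mu_k\rangle-i\lambda\int_\Omega a\nabla p\cdot\nabla\overline{Mp}.
\]
Here $|Mu_k|_2\le K\lambda^{-1/2}E$, and $|\nabla Mp|^2\le Ke(u)$ pointwise. The Cauchy--Schwarz inequality and \eqref{diss} now give \eqref{global}.
\end{proof}

\medskip\noindent
{\bf STEP 4: Choice of the weight and completion of the proof.} We prove \eqref{goal} with $\beta=1/2$. We may assume that $|g|_2\le\lambda^{1/2}E$, since otherwise \eqref{goal} already holds. Take
\[
b=(a+\lambda^{-1/2})^{1/2}.
\]
As $a\in C^2(\bar\Omega)$ and $\lambda^{-1/4}\le b\le K$, we have
\[
|\nabla b|\le Kb^{-1}\le K\lambda^{1/4},\qquad|D^2b|\le Kb^{-3}\le K\lambda^{3/4},
\]
so that $\eps^2\le K\lambda^{-1/2}$. Moreover, by \eqref{diss} and \eqref{norms},
\[
\|L_ku_k\|_*^2\le K\lambda^{-1/2}E^2,\qquad
\lambda|b\nabla p|_2^2=\lambda\int_\Omega a|\nabla p|^2+\lambda^{1/2}|\nabla p|_2^2\le K\lambda^{-1/2}E^2 .
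\]
Since $a\le b^2$, Lemma \ref{loc} gives
\[
a_0\int_{\omega_1}e(u)\le\int_\Omega a\,e(u)\le K\lambda^{-1/2}E^2 .
\]
Inserting this in \eqref{global}, we get
\[
E^2\le K\Big(\lambda^{-1/2}|g|_2\,E+\big(\lambda^{-1/2}|g|_2\big)^{1/2}E^{3/2}+\lambda^{-1/2}E^2\Big).
\]
For large $\lambda$ the last term is absorbed by the left side, and Young's inequality yields $E\le K\lambda^{-1/2}|g|_2$. By Lemma \ref{red}, Theorem \ref{reg} is proved.\qed

\medskip
The next two remarks concern the sharpness of the statement and are not used in the proofs.

\begin{rem}\label{sharp}
Suppose that $a=0$ on a ball $B\subset\Omega$. Take $0\ne\chi\in C_c^\infty(B)$ and $\phi=\chi e^{i\kappa x_1}$, where $\kappa>0$ and $d_1\kappa^4=\lambda^2$. The vector $Z=((\phi,0),(i\lambda\phi,0))$ satisfies $\|Z\|_\cH\ge\lambda|\chi|_2$ and $\|(i\lambda-\cA)Z\|_\cH=|L_1\phi|_2\le K\lambda^{3/2}$. So the exponent $1/2$ in \eqref{res} cannot be increased.
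\end{rem}

\begin{rem}\label{gallery}
Lower bounds for $a$ on compact subsets of $\omega$ would not suffice, even for boundedness of the resolvent. Let $\Omega=\omega$ be the unit disc, $d_1=1$, and $a=(1-r^2)^9$ in polar coordinates; this coefficient satisfies \eqref{struct}. For a large integer $m$, put $t=m^{-1/3}$ and consider the functions $\psi\in V$ of the form $f(r)e^{im\theta}$. Let $\lambda$ be the minimum of $|\Delta\psi|_2/|\psi|_2$ among them, attained at $\phi$ with $\|\phi\|_\lambda=1$. Then $L_1\phi=0$.

If such a $\psi$ is supported in $\{r\le r_0\}$, then $|\Delta\psi|_2|\psi|_2\ge|\nabla\psi|_2^2\ge m^2r_0^{-2}|\psi|_2^2$. Together with the test function $\chi(m^{2/3}(1-r))e^{im\theta}$, $\chi\in C_c^\infty(0,1)$, this gives $m^2\le\lambda\le m^2(1+Kt^2)$. For $r_0=1-t$ it follows that $t\|\psi\|_\lambda^2\le K\langle L_1\psi,\psi\rangle$.

Let $b,\tilde b$ be radial cut-off functions supported in $\{r\le1-t\}$ and varying on the scale $t$, with $\tilde b=1$ near the support of $b$. Applied to $\tilde b\phi$, \eqref{comm} gives $\|L_1(b\phi)\|_*\le Kt^2\|\tilde b\phi\|_\lambda$, whence $\|b\phi\|_\lambda\le Kt\|\tilde b\phi\|_\lambda$. Eight iterations with nested cut-offs yield $\|\phi\|_{H^2(\{r<1-2t\})}\le Kt^8$. On the rest of the disc, $a+|\nabla a|\le Kt^8$. Hence the unit vector $Z=((\phi,0),(i\lambda\phi,0))$ satisfies $\|(i\lambda-\cA)Z\|_\cH\le K\lambda t^8\le Kt^2\to0$.
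\end{rem}

\section{Proof of Theorem \ref{expstab}}\label{pexp}

By the theorem of Huang and Pr\"uss \cite{Hu,Pr}, \emph{a contraction semigroup on a Hilbert space is exponentially stable if $i\R$ lies in the resolvent set of its generator and the resolvent is bounded on $i\R$.} In view of Theorem \ref{basic} and Lemma \ref{red}, it is enough to prove \eqref{goal} with $\beta=0$. We may assume that $|g|_2\le E$.

Fix $b\in C^\infty(\R^n;[0,1])$, equal to $1$ on $\cN_{\delta_1}(\Sigma)$ and to $0$ outside $\cN_\delta(\Sigma)$. Then $b^2\le a/a_0$ almost everywhere in $\Omega$, and $\eps^2\le K\lambda^{-1}$. By \eqref{local} and \eqref{diss},
\[
\int_{\omega_1}e(u)\le K\lambda^{-1}E^2 .
\]
Since also $\int_\Omega a\,e(u)\le KE^2$, inequality \eqref{global} gives
\[
E^2\le K\big(|g|_2E+|g|_2^{1/2}E^{3/2}+\lambda^{-1}E^2\big).
\]
Hence $E\le K|g|_2$ for large $\lambda$, as required.\qed

\end{document}
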